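\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\mF{{\mathcal F}}

\begin{document}

\title{A Short Derivation of the Order Bound for the One-Point Codes
on a Garcia-Stichtenoth Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bras-Amor\'os and O'Sullivan gave a closed formula for the order
(Feng-Rao) bound of the one-point codes on the second tower of Garcia and
Stichtenoth. We deduce their formula from the recursion for the Weierstrass
semigroups by two short counting arguments. One shows that, in the
nontrivial range, the bound is twice the number of non-gaps in an initial
interval. The other finds this number by going down the tower until the
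interval reaches the conductor. The proof needs neither an explicit
description of the semigroups, nor a recursion for their $\nu$-sequences,
nor the Arf property.
\end{abstract}

\section*{Introduction}

Let $\Lambda=\{\lambda_0<\lambda_1<\cdots\}$ be a {\it numerical
semigroup}, that is, an additive submonoid of $\N_0=\{0,1,2,\dots\}$ whose
complement is finite. The elements of the complement are the {\it gaps} and
those of $\Lambda$ are the {\it non-gaps}. The {\it genus} is the number of
gaps, and the {\it conductor} is the least $c$ with
$c+\N_0\subseteq\Lambda$. Put
$$R(n)=\lvert\{(a,b)\in\Lambda\times\Lambda: a+b=n\}\rvert,\qquad
\nu_j=R(\lambda_j).$$
The {\it order bound} is
$$\delta_i=\min\{\nu_j:j>i\}.$$
When $\Lambda$ is the Weierstrass semigroup of a rational point of a curve,
the $i$-th (dual) one-point code at that point has minimum distance at
least $\delta_i$; see \cite{FeRa,HoLiPe}.

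For a prime power $q$, the tower of Garcia and Stichtenoth \cite{GaSt}
consists of the fields $\mF^m=\F_{q^2}(x_1,\dots,x_m)$, where
$$x_s^q+x_s=\frac{x_{s-1}^q}{x_{s-1}^{q-1}+1}\qquad(s\geq2).$$
It attains the Drinfeld-Vl\u adu\c t bound. Pellikaan, Stichtenoth and
Torres \cite{PeStTo} proved that the Weierstrass semigroup $\Lambda^m$ at
the pole of $x_1$ in $\mF^m$ satisfies
\begin{equation}
\label{eq:semigroups}
\Lambda^1=\N_0,\qquad
\Lambda^m=q\Lambda^{m-1}\cup(c_m+\N_0)\quad(m\geq2),
\end{equation}
where, for $m\geq1$,
$$c_m=q^m-q^{\lfloor (m+1)/2\rfloor}
=q^m\bigl(1-q^{-\lfloor m/2\rfloor}\bigr).$$
The number $c_m$ is a multiple of $q$ and is the conductor of $\Lambda^m$.
The recursion (\ref{eq:semigroups}) is the only result that we take from
the literature.

The order bound of $\Lambda^m$ has been obtained along two lines.
Campillo, Farr\'an and Munuera \cite{CaFaMu} determined the order bound of
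any Arf semigroup in terms of its non-gaps, by analyzing the sets counted
by $\nu$. To apply this to the tower, they showed that $\Lambda^m$ is Arf
and listed its elements as a succession of arithmetic progressions. Their
general theorem was derived again in \cite{FaGaHe} from the construction of
Arf semigroups by repeated translation. Bras-Amor\'os and O'Sullivan
\cite[Theorem~7]{BrOS} gave a closed formula for the bound as a function of
$i$. They split $\Lambda^m$ into progressions, compute the map
$j\mapsto\lambda_j$ and its inverse, establish a four-case recursion for
$\nu$, and locate the minimum by comparing neighboring values of $\nu$.

Our purpose is to prove this closed formula without the structure theory
used on either line. We count the non-gaps without listing them, and we
compute $R$ only where no recursion is needed. Several ingredients are
known. The formula in Lemma~\ref{lemma:count} is equivalent to
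\cite[Theorem~4]{BrOS}, and Lemma~\ref{lemma:min} is a special case of
\cite[Theorem~4.1]{CaFaMu}. In the proof of the latter, the lower bound is
the argument of \cite[Proposition~3.2]{CaFaMu}, and the use of integers not
divisible by $q$ comes from the proof of \cite[Lemma~5]{BrOS}. Descending
a tower is also a familiar way of computing Riemann-Roch spaces; see for
instance \cite{NoOlQu}. What we add is the direct proof of
Lemma~\ref{lemma:count}, in which one chain of equivalences takes the place
of the first two sections of \cite{BrOS}, and the observation that the two
borrowed counts already determine the minimum.

Section~\ref{sec:count} counts the non-gaps of $\Lambda^m$ up to a given
integer. Section~\ref{sec:obound} expresses the order bound through this
count and proves the formula.

\section{Counting function of the semigroups}
\label{sec:count}

Let $g_m$ be the genus of $\Lambda^m$. Its value is known from \cite{GaSt}:
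\begin{equation}
\label{eq:genus}
c_m-g_m=q^{\lfloor m/2\rfloor}-1.
\end{equation}
This also follows from (\ref{eq:semigroups}) by induction. Indeed, division
by $q$ matches the $c_m-g_m$ elements of $\Lambda^m$ below $c_m$ with the
elements of $\Lambda^{m-1}$ below $c_m/q$, and these are the
$c_{m-1}-g_{m-1}$ elements below $c_{m-1}$ together with
$c_m/q-c_{m-1}=q^{\lfloor m/2\rfloor}-q^{\lfloor (m-1)/2\rfloor}\geq 0$
further integers.

For real $x\geq0$ let $\ell_s(x)=\lvert\Lambda^s\cap[0,x]\rvert$. Below
$c_s$ the sets $\Lambda^s$ and $q\Lambda^{s-1}$ agree, and all gaps of
$\Lambda^s$ lie there. Hence
\begin{equation}
\label{eq:descent}
\ell_s(x)=
\begin{cases}
\ell_{s-1}(x/q)&\text{if }x<c_s,\\
\lfloor x\rfloor+1-g_s&\text{if }x\geq c_s.
\end{cases}
\end{equation}
To evaluate $\ell_m$ we only have to find the level at which this recursion
stops.

\begin{lemma}
\label{lemma:count}
If $0\leq k<c_m$ and $\alpha=\lceil\log_q(q^m-k)\rceil$, then
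$$\ell_m(k)=q^{m-\alpha}
+\left\lfloor\frac{k}{q^{2\alpha-m-1}}\right\rfloor-c_{2m-2\alpha+1}.$$
\end{lemma}

\begin{proof}
Put $r=2(m-\alpha)+1$. For $1\leq s\leq m$,
$$\frac{k}{q^{m-s}}<c_s
\iff q^{m-\lfloor s/2\rfloor}<q^m-k
\iff m-\lfloor s/2\rfloor<\alpha
\iff s>r.$$
We have $r\geq1$ because $\alpha\leq m$, and $r<m$ by the case $s=m$. So
(\ref{eq:descent}), started at $\ell_m(k)$, stops at level $r$:
$$\ell_m(k)=\ell_r(k/q^{m-r})=\lfloor k/q^{m-r}\rfloor+1-g_r.$$
Here $m-r=2\alpha-m-1$, and $1-g_r=q^{m-\alpha}-c_r$ by (\ref{eq:genus}).
\end{proof}

\section{The order bound}
\label{sec:obound}

In this section $m$ is fixed, $R$ and $\lambda_j$ refer to $\Lambda^m$, and
$\delta^m_i$ is the order bound of $\Lambda^m$.

\begin{lemma}
\label{lemma:min}
For every integer $k$ with $0\leq k<c_m$,
$$\min\{R(n):n\geq c_m+k\}=2\ell_m(k).$$
\end{lemma}

\begin{proof}
Let $n\geq c_m+k$. Each non-gap $a\leq k$ has $n-a\geq c_m>k$. So the pairs
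$(a,n-a)$ and $(n-a,a)$ are $2\ell_m(k)$ distinct pairs of non-gaps with
sum $n$.

Now choose $n\in\{c_m+k,\,c_m+k+1\}$ not divisible by $q$. In any pair of
non-gaps with sum $n$, one entry is not divisible by $q$. That entry is at
least $c_m+1$, by (\ref{eq:semigroups}) and because $q\mid c_m$, and so the
other is at most $k$. For this $n$, therefore, there are no further pairs.
\end{proof}

The next theorem is \cite[Theorem~7]{BrOS}. In the arXiv version of that
paper the fraction is printed without its integer part. This is a misprint:
the integer part is present in \cite[Theorem~4]{BrOS}, from which the
formula is derived there, and without it $q=2$, $m=6$, $i=48$ would give
$13/2$ instead of $6$.

\begin{theorem}
For all $m\geq1$ and $i\geq0$,
$$
\delta^m_i=
\begin{cases}
2&\text{if }i\leq c_m-g_m,\\[1ex]
\begin{aligned}
&2q^{m-\alpha}
+2\left\lfloor\frac{i+1+g_m-c_m}{q^{2\alpha-m-1}}\right\rfloor\\
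&\qquad-2c_{2m-2\alpha+1}
\end{aligned}
&\text{if }c_m-g_m<i\leq 2c_m-g_m-2,\\[4ex]
i-g_m+2&\text{if }i>2c_m-g_m-2,
\end{cases}
$$
where $\alpha=\lceil\log_q(q^m-i-1+c_m-g_m)\rceil$ in the second case.
\end{theorem}

\begin{proof}
For $m=1$ we have $c_1=g_1=0$ and $\nu_j=j+1$, so $\delta^1_i=i+2$, as
claimed. Let $m\geq2$ and write $c=c_m\geq2$ and $g=g_m$. Since
$\lambda_j=j+g$ for $j\geq c-g$, we have for $i\geq c-g$
$$\delta^m_i=\min\{R(n):n\geq c+k\},\qquad\text{where }k=i+1+g-c.$$

If $c-g\leq i\leq 2c-g-2$, then $1\leq k<c$. Lemma~\ref{lemma:min} gives
$\delta^m_i=2\ell_m(k)$, and Lemma~\ref{lemma:count} turns this into the
second case.

In particular $\delta^m_{c-g}=2\ell_m(1)=2$. The first case follows, because
$\delta^m_i$ is non-decreasing in $i$ and every positive non-gap $n$ is the
sum of the two pairs $(0,n)$ and $(n,0)$.

The third case is the standard count. If $i>2c-g-2$ and $n\geq c+k$, then
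$n\geq2c$. Of the $n+1$ pairs $(a,n-a)$ with $0\leq a\leq n$, exactly $g$
begin with a gap and exactly $g$ end with one. No pair does both, since
gaps are smaller than $c$. Thus $R(n)=n+1-2g$, and its least value, at
$n=i+1+g$, is $i-g+2$.
\end{proof}

\end{document}
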